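\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Complexity of the glassy phase in a lattice Turing system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The glassy phase found numerically by Manor and Shnerb in a lattice model of water and vegetation is analyzed rigorously, for slow biomass diffusion and arbitrarily large systems. The number of stable patterns grows exponentially with the volume. The growth rate is determined, together with its leading constant, in the limit of large water diffusion $D$. It is of order $D^{-1/3}\ln D$ in one dimension, $D^{-1/2}(\ln D)^{3/2}$ in two, and $D^{-1/2}\ln D$ in three or more. The failure to order is also proved: with probability exponentially close to one, a system started from independent random seeds stays at an extensive distance from all crystalline patterns forever.
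\end{abstract}

\maketitle

\section{Introduction}

Turing showed that reactants with unequal mobilities can break the symmetry of a uniform medium \cite{turing}. The usual outcome is a periodic structure \cite{cross}, and the idea has been widely applied to vegetation that competes for water \cite{veg}. Shrubs in the field, however, are often arranged irregularly and stay so for long periods, which suggests an analogy with glasses \cite{shnerb}.

Manor and Shnerb \cite{ms} found such a glass in an ordinary Turing system on a lattice. In their simulations, random seeds froze into disordered states when the biomass diffused slowly. They also counted the stable states on rings of $L\le 20$ sites, and fitted the count to $e^{0.39L}$. Yanagisawa and Sasa \cite{ys} recently reported similar numerical results for the lattice Brusselator.

For weakly coupled bistable units, exponentially many stable states are obtained by continuation from the uncoupled limit \cite{anti}. Here the water couples the sites strongly, and whether a site can hold a shrub depends on many others. The closest analytical work is that of Kolokolnikov, Wei and Xie \cite{kwx} on the Gierer--Meinhardt model on a ring. They reduced the stability of single-site spikes to a matrix of Green functions, and found the threshold of the competition instability \cite{iww} for equal spacing. They conjectured that no other arrangement is more stable, and verified this locally. To our knowledge the growth rate of the number of patterns has not been determined in this strongly coupled regime, nor has the failure of random data to order been proved.

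This paper does both for the model of Ref.~\cite{ms}, in every dimension and for a range of biomass diffusion that does not shrink with the size of the system. The central fact is that stable states have a limiting shrub density $\rho_*$. Above it every arrangement is unstable. Below it the positions can be chosen with so much freedom that the entropy equals, to leading order, that of an ideal lattice gas.

The states are counted first. The evolution from random seeds is treated afterwards, by constructing groups of shrubs that no later event in their surroundings can alter.

\section{Counting the states of the ``glassy'' phase}

The water $w$ and the biomass $b\ge0$ live on the periodic lattice $(\mathbb Z/L\mathbb Z)^d$, with $N=L^d$ sites, and obey
\begin{equation}\label{model}
\dot w=R-w-\lambda wb+D\Delta w,\qquad
\dot b=b\,(w-\mu(b))+\eps\Delta b,\qquad
\mu(b)=\mu_0+\frac{\mu_1}{1+b}.
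\end{equation}
Here $\Delta f_x=\sum_{y\sim x}(f_y-f_x)$, and $D,\eps$ are the constants $D_w,D_b$ of Ref.~\cite{ms}. The kinetic parameters are fixed and positive, with $\mu_0<R$ and $\mu(0)<1$. The values in Ref.~\cite{ms} are $\mu_0=0.1$, $\mu_1=0.3$, $R=0.5$ and $\lambda=1.2$.

A site with $b_x\ge1$ is called a \emph{shrub}, and the set of shrubs is the \emph{map} of the state. A steady state is \emph{stable} if its Jacobian has no eigenvalue with positive real part. For the states constructed below all real parts are strictly negative. Let $e^{\Sigma N}$ be the number of different maps of stable steady states. As in the theory of glasses, $\Sigma$ is called the complexity.

Put $h=R-\mu_0$ and $A=\lambda\mu_0\mu_1$. For $d\ge2$ let
\[
\gamma=\frac{\ln D}{8\pi D}\quad(d=2),\qquad
\gamma=\frac{W_d}{D}\quad(d\ge3),\qquad
W_d=\int_{[-\pi,\pi]^d}\frac{d^dk}{(2\pi)^d\,\omega(k)},
\]
where $\omega(k)=2\sum_j(1-\cos k_j)$. The limiting density and the corresponding shrub size are
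\begin{equation}\label{rho}
\rho_*=\Big(\frac{h^2}{4AD}\Big)^{1/3}\quad(d=1),\qquad
\rho_*=h\sqrt{\gamma/A}\quad(d\ge2),\qquad
b_*=\frac{h}{\lambda\mu_0\rho_*}.
\end{equation}
Throughout, $C$ and $c$ are positive constants independent of $D$, $\eps$, $L$ and the state. The symbol $o(1)$ refers to $D\to\infty$. It is uniform in $\eps$, in the state and in $L\ge L_0(D)$. Inequalities between symmetric matrices are meant as quadratic forms.

\begin{theorem}\label{main}
Let $0\le\eps\le D^{-2}$ and let $D$ be large.

(a) Every stable steady state has at most $(1+o(1))\rho_*N$ shrubs.

(b) The complexity is $\Sigma=(1+o(1))\rho_*\ln(1/\rho_*)$. Explicitly,
\begin{equation}\label{sigma}
\Sigma=(1+o(1))\times
\begin{cases}
\frac13\,(h^2/4A)^{1/3}\,D^{-1/3}\ln D,& d=1,\\[2pt]
h\,(32\pi A)^{-1/2}\,D^{-1/2}(\ln D)^{3/2},& d=2,\\[2pt]
\frac12h\,(W_d/A)^{1/2}\,D^{-1/2}\ln D,& d\ge3.
\end{cases}
\end{equation}

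(c) For $\eps=0$, different stable states have different maps, so that (\ref{sigma}) counts the states themselves.
\end{theorem}

The proof starts from bounds that hold for any steady state with $b\not\equiv0$, provided $D\ge1$ and $\eps D$ is small. The Green function $G=(1-D\Delta)^{-1}$ has positive entries and unit row sums, with $G_{xx}\ge(1+2dD)^{-1}$ and $G\Delta=(G-1)/D$. The maximum principle gives $0<w\le R$. Combining the two steady equations,
\[
R-w=\lambda G\big(b\mu(b)-\eps\Delta b\big)\ge\lambda(\mu_0-\eps/D)\,Gb,
\]
so $b\le CD$. At a minimum of $w$ one has $\lambda wb\ge R-w$. If $w<\mu_0$ there, then $b\ge h/(\lambda\mu_0)$, and $w=\mu(b)-\eps\Delta b/b\ge\mu_0-C\eps D$. Summing the equations over the lattice gives the last of the bounds
\begin{equation}\label{apriori}
b\le CD,\qquad \mu_0-C\eps D\le w\le R,\qquad
\lambda\mu_0\sum_xb_x\le(h+C\eps D)N.
\end{equation}

Stability can now be related to a symmetric matrix. Treating functions as diagonal matrices, put $H=1+\lambda b-D\Delta$, $B=\sqrt{\lambda wb}$ and
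\begin{equation}\label{M}
a=\frac{\mu_1b}{(1+b)^2}+w-\mu(b)-2d\eps,\qquad
M_\sigma=a-\sigma-B(H+\sigma)^{-1}B\quad(\sigma>-1).
\end{equation}
Where $b_x>0$, the steady equation gives
\begin{equation}\label{ax}
w_x-\mu(b_x)-2d\eps=-\eps\sum_{y\sim x}b_y/b_x .
\end{equation}

\begin{lemma}\label{lin}
Let $0<\sigma<1$. If the state is stable, $M_\sigma$ has at most $C\eps N/\sigma^2$ positive eigenvalues. If $M_{-\sigma}\le0$ and $\sigma>C\sqrt\eps$, all eigenvalues of the Jacobian have negative real part.
\end{lemma}

\emph{Proof.} If $\eps>0$, then $b>0$ everywhere. Write the perturbation of $(w,b)$ as $(\psi,\sqrt{b/(\lambda w)}\,\phi)$. The Jacobian becomes $J=J_0+E$, where
\[
J_0=\begin{pmatrix}-H&-B\\ B&a\end{pmatrix},
\]
and $E$ acts within the $\phi$ block, with entries $\eps\sqrt{b_yw_x/(b_xw_y)}$ for $y\sim x$. These are at most $C\sqrt\eps$, by (\ref{apriori}) and (\ref{ax}). If $\eps=0$, each empty site splits off the eigenvalue $a_x$. The Jacobian then has the spectrum of $J_0$, and we take $E=0$.

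As for overdamped vibrations \cite{duffin}, a suitable metric makes $J_0$ self-adjoint. Let $I_\pm={\rm diag}(-1,1)$ and $P=I_\pm(J_0+1)$. Both $P$ and $PJ_0$ are symmetric, and the quadratic form of $P$ is
\[
D\|\nabla\psi\|^2+\|\sqrt{\lambda b}\,\psi+\sqrt w\,\phi\|^2
+\sum_x\Big(1-\mu_0-\frac{\mu_1}{(1+b_x)^2}-2d\eps\Big)\phi_x^2 .
\]
Since $\mu(0)<1$, this is positive definite and at least $c\|\phi\|^2$. At $\psi=0$ it is at most $C\|\phi\|^2$. In the metric $P$, therefore, $J_0$ is self-adjoint and $\|E\|\le C\sqrt\eps$.

Let $\sigma_j$ be the eigenvalues of $J_0$. In a $P$-orthonormal eigenbasis the form $I_\pm$ is diagonal with entries $1/(1+\sigma_j)$, so exactly $N$ of the $\sigma_j$ lie below $-1$. In the same basis the form
\[
P-(1+\sigma)I_\pm=\begin{pmatrix}H+\sigma&B\\ B&a-\sigma\end{pmatrix}
\]
has entries $(\sigma_j-\sigma)/(1+\sigma_j)$. Its Schur complement is $M_\sigma$. Hence, for any $\sigma>-1$, the number of positive eigenvalues of $M_\sigma$ equals the number of $\sigma_j>\sigma$. If $M_{-\sigma}\le0$, then $J_0\le-\sigma$, and the second assertion follows.

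For the first we use an argument of Kahan \cite{kahan}. In a suitable complex $P$-orthonormal basis $J=\Theta+Y$, with $\Theta$ diagonal and $Y$ strictly upper triangular. Comparison of the anti-Hermitian parts gives $\|Y+Y^*\|_F=\|Y-Y^*\|_F\le2\|E\|_F$ in the Frobenius norm. Stability means ${\rm Re}\,\Theta\le0$, so
\[
J_0\le\tfrac12(Y+Y^*-E-E^*).
\]
The right side has squared Frobenius norm at most $C\eps N$. By the min-max principle, at most $C\eps N/\sigma^2$ of the $\sigma_j$ exceed $\sigma$. $\square$

\section{``Rich get richer'' bound on the density of shrubs}

The two main terms of $M_\sigma$ have a simple meaning. The term $a$ is the advantage that a shrub gains by growing, and the last term is the depletion of its water. Small shrubs deplete too little to be stable, while the rain supports only a limited number of large ones. We now make this precise.

Take $\sigma=D^{-2/3}$. Since $b_*\le C\sqrt D$, we have $\sigma=o(1/b_*)$ and
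\[
\nu:=C\eps N/\sigma^2=o(\rho_*N).
\]
Consider a stable state, fix $K>0$, and let $X=\{x:1\le b_x\le Kb_*\}$. By (\ref{apriori}), at most $(1+o(1))\rho_*N/K$ shrubs lie outside $X$. On $X$, Eqs.~(\ref{apriori})--(\ref{ax}) give $w=\mu(b)+O(1/D)$ and $a-\sigma=(1-o(1))\mu_1b/(1+b)^2$. Therefore
\[
\frac{a_x-\sigma}{B_x^2}\ge r_x:=\frac{(1-o(1))\,\mu_1}{\lambda\mu_0(b_x+C)^2}.
\]
Also $(H+\sigma)^{-1}\le G$. By Lemma~\ref{lin}, the form
\begin{equation}\label{Q}
Q(\xi)=\sum_{x\in X}r_x\xi_x^2-\langle\xi,G\xi\rangle,\qquad \xi\in\mathbb R^X,
\end{equation}
cannot be positive definite on a subspace of dimension greater than $\nu$.

\emph{Two or more dimensions.} Take $K=1-\eta$, with $\eta>0$ small. Since $\mu_1/(\lambda\mu_0b_*^2)=\gamma$, we have $r_x\ge(1+\eta)\gamma$ on $X$. Split $G=G^<+G^>$ into Fourier modes with $|k|\le k_0$ and $|k|>k_0$, where $k_0=\rho_*^{1/d}/\ln D$. The rank of $G^<$ is $o(\rho_*N)$. The part $G^>$ is nonnegative, and
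\[
G^>_{xx}\le\frac{1+o(1)}{D}\int_{|k|>k_0}\frac{d^dk}{(2\pi)^d\,\omega(k)}=(1+o(1))\gamma .
\]
For $d=2$ we have used that the integral is $(2\pi)^{-1}\ln(1/k_0)+O(1)$, with $k_0=D^{-1/4+o(1)}$.

By this bound on the trace, the restriction of $G^>$ to $X$ has at most $(1+o(1))|X|/(1+\eta)$ eigenvalues as large as $(1+\eta)\gamma$. The form $Q$ is positive definite on the span of the other eigenvectors, intersected with the kernel of $G^<$. Thus
\[
\frac{\eta-o(1)}{1+\eta}\,|X|\le\nu+o(\rho_*N),
\]
and $|X|=o(\rho_*N)$. Letting $\eta\to0$ proves part (a).

\emph{One dimension.} Here the dangerous mode alternates from shrub to shrub, as in Ref.~\cite{kwx}. Divide $X$ into blocks of $m$ consecutive points, leaving fewer than $m$ over. For a block $x_1<\dots<x_m$, let $F=(-1)^j$ on the bonds between $x_j$ and $x_{j+1}$, and $F=0$ elsewhere. Then $\xi={\rm div}\,F$ is supported on the block, and $|\xi|=2$ at its $m-2$ interior points.

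For any $F$, the Fourier transform gives $\langle{\rm div}F,G\,{\rm div}F\rangle\le\|F\|^2/D$. Different blocks use different bonds and different sites. By the property of (\ref{Q}), all but $\nu$ of the blocks therefore satisfy
\[
4\sum_{\rm interior}r_x\le(x_m-x_1)/D .
\]
These blocks contain $n\ge(1-2/m)|X|-m(\nu+1)$ interior points. Summing over them and using Jensen's inequality,
\[
(1-o(1))\,\frac{4\mu_1}{\lambda\mu_0}\,\frac{n^3}{\big(\sum_xb_x+Cn\big)^2}\le\frac ND .
\]
With (\ref{apriori}) this gives first $n=o(N)$, and then $n^3\le(1+o(1))h^2N^3/(4AD)$. Letting $m,K\to\infty$ proves part (a).

For $\rho\le1$ there are at most $\exp[N\rho\ln(e/\rho)]$ sets of at most $\rho N$ sites. This gives the upper bound in part (b).

To prove part (c), let $\eps=0$, let $S$ be the support of $b$, and put $s=1+b$. Write $G_S$ for the restriction of $G$ to $S$, and $\Lambda=G_S^{-1}$, so that $(H^{-1})_S=(\Lambda+\lambda b)^{-1}$. Stability implies $M_0\le0$, which on $S$ rearranges to
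\[
G_S\ge r(s):=(\lambda+\lambda\mu_0s^2/\mu_1)^{-1}.
\]
As $G_{xx}=o(1)$, all values of $s$ on $S$ are large. In particular $S$ is the map.

Take two stable states with the same $S$, and let $\xi$ be the difference of their consumptions $\lambda b\mu(b)$. On $S$, the difference of their water levels is $-G_S\xi$. It also equals $-r(\sqrt{ss'})\xi$, since $w=\mu(b)$. But $r$ is strictly convex in $\ln s$ for large $s$, and $G_S\ge\frac12[r(s)+r(s')]$. Taking the scalar product with $\xi$ shows that $\xi=0$.

\section{Disordered states up to the limiting density}

We first give a criterion for a prescribed set $S$ to be a stable map. Choose $1\le b_-<b_+\le Cb_-$. Given sizes $b_i\in[b_-,b_+]$ for $i\in S$, put $q_i=\lambda b_i\mu(b_i)$ on $S$ and $q=0$ elsewhere, and let $v=R-Gq$. The consumption $q_i$ increases with $b_i$, and $q_\pm$ denote its values at $b_\pm$. Consider the conditions
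\begin{equation}\label{kkt}
v_i\ge\mu(b_i)-\sqrt\eps\ \ \text{unless } b_i=b_-,\qquad
v_i\le\mu(b_i)+\sqrt\eps\ \ \text{unless } b_i=b_+ \qquad(i\in S).
\end{equation}

\begin{lemma}\label{crit}
Suppose that (\ref{kkt}) forces $b_-<b_i<b_+$ on $S$ and $v\le\mu(0)-c$ everywhere. Suppose also that $\Lambda=G_S^{-1}$ satisfies
\begin{equation}\label{gap}
\|\Lambda\|\le(1-c)\,\lambda\mu_0b_-^2/\mu_1 .
\end{equation}
If $\eps b_+^2$ and $\eps D$ are below a constant independent of $L$, then $S$ is the map of an asymptotically stable steady state.
\end{lemma}

\emph{Proof.} Let $b$ range over the box with sides $[b_-,b_+]$ on $S$ and $[0,\delta]$ off $S$, where $\delta=C_0\eps b_+$. Define
\[
w=R-\lambda G\big(b\mu(b)-\eps\Delta b\big),\qquad
\Phi=b\,(w-\mu(b))+\eps\Delta b .
\]
The zeros of $\Phi$ are steady states. By Brouwer's theorem, the map $b\mapsto b+\Phi$ followed by projection onto the box has a fixed point. There $\Phi_x\ge0$ unless $b_x$ is at its lower limit, and $\Phi_x\le0$ unless it is at its upper limit.

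We have $|w-v|\le C\delta$, which is much smaller than $\sqrt\eps$, and $|\eps\Delta b/b|\le C\eps$ on $S$. So (\ref{kkt}) holds, and by hypothesis $\Phi=0$ on $S$. Off $S$, the value $b_x=\delta>0$ would give $\Phi_x\le-c\delta/2+2d\eps b_+$, which is negative for large $C_0$ and hence impossible. At $b_x=0$ we have $\Phi_x=\eps\sum_{y\sim x}b_y\ge0$. Thus $\Phi=0$ everywhere.

For stability, note that $H\le(1+\lambda\delta)(G^{-1}+\lambda b1_S)$, so that $(H^{-1})_S\ge(1+\lambda\delta)^{-1}(\Lambda+\lambda b)^{-1}$. By (\ref{gap}), $\Lambda+\lambda b\le(1-c')\lambda\mu(b)(1+b)^2/\mu_1$. Since $w=\mu(b)+O(\eps)$ on $S$, we obtain there
\[
(BH^{-1}B)_S\ge(1+c'')\frac{\mu_1b}{(1+b)^2},\qquad a\le\frac{\mu_1b}{(1+b)^2}.
\]
Off $S$ we have $a\le-c/2$ and $B^2\le C\delta$. As $H^{-1}\le1$, the Cauchy--Schwarz inequality gives
\[
\langle B\phi,H^{-1}B\phi\rangle\ge(1-c''/3)\langle B\phi_S,H^{-1}B\phi_S\rangle-C\delta\|\phi_{S^c}\|^2,
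\]
where we may take $c''<1$. Hence $a-BH^{-1}B\le-\sigma$, with $\sigma$ a small constant times $1/b_+$. This implies $M_{-\sigma}\le0$, and Lemma~\ref{lin} applies. $\square$

Now fix $0<\chi<1$ and an integer $n_0\ge1$. Choose an integer $\ell$ with $\rho:=n_0/\ell^d=(\chi+o(1))\rho_*$, and tile the lattice by boxes, called cells, whose sides are $\ell$ or $\ell+1$. Put $\bar q=h/\rho$ and $q_\pm=(1\pm\eta)\bar q$, with $\eta$ small and fixed. In this range
\begin{equation}\label{large}
\mu(b)-\mu_0=(1+o(1))A/q,\qquad \lambda\mu_0b^2/\mu_1=(1+o(1))q^2/A .
\end{equation}
For $\eps\le D^{-2}$ we have $\sqrt\eps=o(1/\bar q)$, and the smallness conditions of Lemma~\ref{crit} hold.

\emph{One dimension.} Define $\kappa>0$ by $2D(\cosh\kappa-1)=1$. For a gap of length $g$ between consecutive shrubs, put
\[
e_g=D\sinh\kappa\,\tanh(\kappa g/2),\qquad \tilde e_g=D\sinh\kappa/\sinh(\kappa g).
\]
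Solving $(1-D\Delta)f=0$ in the gaps $g,g'$ on either side of the $i$th shrub gives
\begin{equation}\label{chain}
(\Lambda f)_i=(e_g+e_{g'})f_i+\tilde e_g(f_i-f_{i-1})+\tilde e_{g'}(f_i-f_{i+1}).
\end{equation}
Let $v_\pm=\mu(b_\mp)\pm\sqrt\eps$, and assume that every gap satisfies
\begin{equation}\label{box}
2e_g(R-v_-)+2\tilde e_g(v_+-v_-)<q_+,\qquad
2e_g(R-v_+)-2\tilde e_g(v_+-v_-)>q_- .
\end{equation}

Assume (\ref{kkt}), and recall that $q=\Lambda(R-v)$ on $S$. If the maximum of $v$ on $S$ exceeded $v_+$, then at that site $q_+=q_i\le(e_g+e_{g'})(R-v_i)$, contrary to (\ref{box}). In the same way the minimum is at least $v_-$. Equations (\ref{chain}) and (\ref{box}) then give $q_-<q_i<q_+$ for all $i$. The explicit solution in the gaps and the row sums of (\ref{chain}) also give
\begin{equation}\label{oned}
v\le R-\frac{R-v_+}{\cosh(\kappa g_{\max}/2)},\qquad
\|\Lambda\|\le\max_g\,(2e_g+4\tilde e_g).
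\end{equation}

Take $n_0=1$, and place the shrub of each cell at any of its first $\lfloor\eta^2\ell\rfloor$ sites. As $\kappa\ell\to0$, we have, up to factors $1+O(\eta^2)+o(1)$,
\[
2e_g(R-v_\pm)=\bar q,\qquad
2\tilde e_g(v_+-v_-)=\frac{2D}{\ell}\,\frac{2\eta A}{\bar q}=\eta\chi^3\bar q,\qquad
2e_g+4\tilde e_g=\frac{4D}{\ell}=\frac{\chi^3\bar q^2}{A}.
\]
Since $\chi<1$, both (\ref{box}) and (\ref{gap}) hold for small $\eta$, and $v\le\mu_0+o(1)$. Each of these sets is therefore a stable map.

The same criterion works at the parameters of Ref.~\cite{ms}, where $D=10$ and $\cosh\kappa=1.05$. Allow any gaps from 4 to 12, so that $1.78<e_g<3.21$, $\tilde e_g<1.98$ and $\cosh(\kappa g/2)<3.39$. Take $b_-=6.5$ and $b_+=19$. At $\eps=0$ we have $v_-=0.115$ and $v_+=0.14$, and (\ref{box}) follows from $2.58<2.622$ and $1.18>1.092$. Equation (\ref{oned}) gives $v<0.394<\mu(0)$ and $\|\Lambda\|<14.4$, while $\lambda\mu_0b_-^2/\mu_1=16.9$. Finally, $\sum_{g=4}^{12}e^{-0.31g}>1$. So for all $\eps$ below an $L$-independent threshold, a long ring has at least $e^{0.31L}$ stable states. This may be compared with the fitted $e^{0.39L}$.

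\emph{Two or more dimensions.} Here no local regularity is needed. Fix $\zeta>0$. We show that, for large $D$, \emph{every} set $S$ with $n_0$ points in each cell and all mutual distances at least $\zeta\ell$ is a stable map.

Extend all functions periodically to $\mathbb Z^d$. The kernel $p_s$ of $e^{s\Delta}$ obeys
\begin{equation}\label{heat}
|\nabla^jp_s(x)|\le C(1+s)^{-(d+j)/2}e^{-|x|/\sqrt{1+s}},\qquad j=0,1,
\end{equation}
as is seen by shifting each Fourier variable by $\pm i/\sqrt{1+s}$. Let $t=K^2\ell^2$ with $K$ large and fixed, so that $t/D\to0$. We separate the near field of a shrub from the background, as in Ewald summation \cite{ewald}:
\[
G=\Gamma+e^{-t/D}e^{t\Delta}G,\qquad \Gamma=\frac1D\int_0^te^{-s/D}e^{s\Delta}\,ds .
\]
The separation of the points and (\ref{heat}) give $\sum_{j\in S\setminus i}p_s(i-j)\le C\ell^{-d}$ for $i\in S$ and all $s$. Also $\int_0^\infty p_s(0)ds=W_d$ for $d\ge3$. For $d=2$ we have $p_s(0)\sim1/(4\pi s)$ and $t=D^{1/2+o(1)}$. In both cases
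\begin{equation}\label{near}
\Gamma_{ii}=(1+o(1))\gamma,\qquad
\sum_{j\in S\setminus i}\Gamma_{ij}=O(\ell^{2-d}/D)=o(\gamma).
\end{equation}
Since $G\ge\Gamma$, it follows that $\|\Lambda\|\le(1+o(1))/\gamma$. Take $\eta<1-\chi$. Then $q_-\ge(1+c)\sqrt{A/\gamma}$, and (\ref{gap}) follows from (\ref{large}).

For the same reason, $f(q)=\gamma q+A/q$ has slope at least $c\gamma$ on $[q_-,q_+]$. Introduce the background field $U=v-\mu_0+\Gamma q$. By (\ref{large}) and (\ref{near}), the conditions (\ref{kkt}) imply
\begin{equation}\label{kktU}
U_i\ge f(q_i)-o(\gamma\bar q)\ \ \text{unless } q_i=q_-,\qquad
U_i\le f(q_i)+o(\gamma\bar q)\ \ \text{unless } q_i=q_+ .
\end{equation}
The background obeys
\begin{equation}\label{U}
(1-D\Delta)U=h-e^{-t/D}e^{t\Delta}q .
\end{equation}
The gradient bound in (\ref{heat}), applied cell by cell, shows that for every $x$
\begin{equation}\label{riemann}
\sum_{j\in S}p_t(x-j)=\rho\,\big(1+O(1/K)+o(1)\big).
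\end{equation}
The terms with $|x-j|>K\sqrt t$ contribute only $O(\rho/K)$. In particular the right side of (\ref{U}) is bounded, so $|U|\le C$ and $|\Delta U|\le C/D$.

Let $x$ be a global maximum or minimum of $U$. On the ball of radius $2K\sqrt t$ about $x$, the function $|U-U_x|$ differs by $O(K^2t/D)$ from the harmonic function with the same boundary values. The latter is nonnegative. By the discrete Harnack inequality \cite{lawler}, its values in the ball of half the radius are at most $C$ times its value at $x$. Therefore
\begin{equation}\label{flat}
|U_y-U_x|\le CK^2t/D=o(\gamma\bar q)\qquad\text{for } |y-x|\le K\sqrt t .
\end{equation}

Suppose that the maximum $U_x$ exceeds $f((1+\eta/2)\bar q)$. By (\ref{kktU}) and (\ref{flat}), all shrubs within $K\sqrt t$ of $x$ have $q_j\ge(1+\eta/2-o(1))\bar q$. For large $K$, Eq.~(\ref{riemann}) makes the right side of (\ref{U}) negative at $x$. The left side is at least $U_x>0$, which is a contradiction.

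Suppose instead that the minimum $U_x$ is below $f((1-\eta/2)\bar q)$. The nearby shrubs now have $q_j\le(1-\eta/2+o(1))\bar q$, so the right side of (\ref{U}) is at least $h\eta/4$. The left side is at most $U_x\le o(1)$, which is again a contradiction.

Thus $U$ lies between these two values of $f$, and (\ref{kktU}) excludes $q_i=q_\pm$. Moreover $v\le\mu_0+U\le\mu_0+o(1)$. Lemma~\ref{crit} now shows that $S$ is a stable map.

\emph{The count.} In any dimension, take $n_0=1$ and place the shrub of each cell anywhere in its lowest corner cube of side $\lfloor\eta^2\ell\rfloor$. All these sets are stable maps. There are $(1-o(1))\rho N$ cells, with $\lfloor\eta^2\ell\rfloor^d$ choices in each, so
\[
\Sigma\ge(\chi-o(1))\,\rho_*\ln(1/\rho_*).
\]
Letting $\chi\to1$ completes the proof of Theorem~\ref{main}.

\section{Global initiation vs. crystalline order}

A large number of stable states does not by itself prevent the dynamics from finding a crystal. We therefore turn to the initial data of Ref.~\cite{ms}: no water, and independent seeds $b_x(0)$ uniform on $[0,\beta]$, with $\beta>0$ fixed. Assume that
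\begin{equation}\label{theta}
\theta:=\frac{R-\mu(0)}{h}>0,\qquad \frac12\Big(\theta+\frac1\theta\Big)>\frac Rh .
\end{equation}
For the kinetics of Ref.~\cite{ms}, $\theta=1/4$ and the second inequality reads $2.125>1.25$.

\begin{theorem}\label{dyn}
Assume (\ref{theta}). There is a time $t_0$, and for each large $D$ a constant $c_D>0$, with the following property. Let $0\le\eps\le D^{-3}$ and $L\ge L_0(D)$, and let $S$ be any set of sites. With probability at least $1-e^{-c_DN}$, the map differs from $S$ on more than $c_DN$ sites at every time $t\ge t_0$.
\end{theorem}

The lattice has at most $N^d$ groups of translations. Hence there are at most $N^d2^{c_DN}$ periodic maps whose unit cell has at most $c_DN$ sites. By a union bound, the solution stays at an extensive distance from all of them, except with exponentially small probability.

The proof constructs a \emph{trap}, a sparse grove surrounded by bare soil. The grove keeps this soil too dry for new growth, and the rain on the bare soil sustains the grove even if all the water outside is consumed.

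We again work on $\mathbb Z^d$. Let $\gamma_0=G_{00}$, so that $c/D\le\gamma_0=o(1)$. At all times $0\le w\le R$. The function $z=G(w+\lambda b)$ satisfies
\[
\dot z=R-w-\lambda G(b\mu(b))+\lambda(\eps/D)(Gb-b)\le R-\tfrac12\mu_0(z-R),
\]
so $b\le C_1/\gamma_0$ at all times, for a constant $C_1\ge1$.

\emph{Shape of the trap.} By (\ref{theta}) we can fix $\alpha>0$, and then small $c_1,\eta>0$, such that
\[
(h-2c_1)(\cosh\alpha-1)>\mu_0+c_1,\qquad (1-\eta)e^{-(1+\eta)\alpha}>\theta .
\]
Put $r(y)=|y|/\sqrt D-r_0$, with $r_0$ large and fixed. The trap is $T=\{r<\alpha\}$, and its core is $\{r\le0\}$.

Consider the random walk with generator $D\Delta$ that evaporates at unit rate. Its probability of reaching a finite set $X$ is $u_X=Ge$, where $e=G_X^{-1}1$ is supported on $X$. Write ${\rm cap}(X)=\sum_je_j$. By block inversion, adding a point $y$ raises the capacity by $(1-u_X(y))^2/g_y$, and the new point carries the charge $(1-u_X(y))/g_y$. Here $g_y$ is the Green function at $(y,y)$ of the walk stopped on $X$. Since $G_{xy}\le\gamma_0$, it satisfies $\gamma_0(1-u_X(y))\le g_y\le\gamma_0$.

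Let the grove $X$ maximize ${\rm cap}(X)-\eta^2|X|/\gamma_0$ among subsets of the core. Comparison with the sets having one point more or one point fewer gives
\begin{equation}\label{grove}
u_X\ge1-\eta\ \text{ on the core},\qquad
u_{X\setminus i}(i)\le1-\eta^2\ \text{ for } i\in X,\qquad
G1_X\le\gamma_0/\eta^2=o(1).
\end{equation}
The last bound follows from $e_i\ge\eta^2/\gamma_0$ and $Ge\le1$.

Two estimates now follow from the maximum principle. Both use that on smooth functions of $r$ the operator $D\Delta$ acts as $\partial_r^2+(d-1)(r_0+r)^{-1}\partial_r$, up to a vanishing error. First, for large $r_0$ the function $e^{-(1+\eta)r}$ is a subsolution of $1-D\Delta$ outside the core. From any point of $T$ the walk therefore reaches the core with probability at least $(1-o(1))e^{-(1+\eta)\alpha}$. With (\ref{grove}),
\begin{equation}\label{dry}
u_X\ge\theta+c\quad\text{on } T .
\end{equation}

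Second, fix $i\in X$ and stop the walk when it hits $X\setminus i$ or leaves $T$. Let $P_{\rm ev}$ be the probability that it evaporates first, and $P_{\rm out}$ the probability that it leaves $T$ first. Mollifying $(h-2c_1)(\cosh r_+-1)$ gives a smooth nondecreasing $F(r)$ that vanishes for $r\le0$, with $F''-F\le h-2c_1$ and $F(\alpha)\ge\mu_0+c_1$. For large $r_0$ we have $(1-D\Delta)(-F)\le h-c_1$ in $T$. By comparison, $(h-c_1)P_{\rm ev}-(\mu_0+c_1)P_{\rm out}\ge-F$ in $T$. For the walk started at $i$ this reads
\begin{equation}\label{supply}
hP_{\rm ev}-\mu_0P_{\rm out}\ge c_1(P_{\rm ev}+P_{\rm out})\ge c_1\eta^2 .
\end{equation}

\emph{Formation of the trap.} Fix a small $\delta_0<1$ and a large $m>1$, with $\lambda R\delta_0+\mu_1/m\le c_1\eta^2/2$. Put $\Omega_0=[R+\ln(C_1/\delta_0)]/\eta^2$. Suppose that the seeds are at least $\beta/2$ on $X$, and at most $D^{-2}$ at all other sites with $|y|\le D$. This event has a probability $p_D>0$ that does not depend on $L$ or $\eps$.

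Up to any fixed time $t_0$ we have $b\le\beta e^{Rt_0}$ and $\dot b\le Rb+C\eps$. Hence $b\le b^\sharp:=C(1_X+1_{|y|>D}+D^{-2})$. By comparison and (\ref{grove}), on $X$,
\[
w\ge R(1-e^{-t})-\lambda R\,Gb^\sharp=R(1-e^{-t})-o(1).
\]
It follows that $\ln b_i(t_0)\ge\ln(\beta/2)+(R-\mu(0))t_0-R-o(1)$ for $i\in X$. We choose $t_0$, independently of $D$, so that $b_i(t_0)\ge2me^{\Omega_0}$.

\emph{Persistence of the trap.} We claim that for all $t\ge t_0$,
\begin{equation}\label{trap}
b\ge m\ \text{ on } X,\qquad b\le D^{-1/2}\ \text{ on } T\setminus X .
\end{equation}
By continuity it is enough to assume (\ref{trap}) on an interval $[t_0,t_1]$ and deduce the strict inequalities there. As in the theory of permanence of ecological communities \cite{hs}, we integrate the growth rates over time. For a subinterval $[s,t]$ of length $\tau$, let $V=\int_s^t(w-\mu_0)\,dt'$. Then (\ref{model}) gives
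\begin{align}
(1-D\Delta)V&=h\tau-\lambda\int_s^twb\,dt'-w(t)+w(s),\label{V1}\\
V_j&=\ln\frac{b_j(t)}{b_j(s)}+\int_s^t\frac{\mu_1\,dt'}{1+b_j}+o(1)\tau\qquad(j\in X).\label{V2}
\end{align}

Let $\Omega$ be the largest decline $\ln[b_j(s)/b_j(t)]$ over all $j\in X$ and all subintervals. Suppose first that a shrub $i\in X$ has $b_i\le\delta_0/\gamma_0$ throughout $[s,t]$. We represent the solution of (\ref{V1}) by the stopped walk used in (\ref{supply}). Its Green function at $(i,i)$ is at most $\gamma_0$, and it hits $X\setminus i$ with probability at most $1-\eta^2$. On $X\setminus i$ we have $V\ge-\Omega-o(1)\tau$. Outside $T$ we use only $w\ge0$, that is, $V\ge-\mu_0\tau$. The consumption rate on $T\setminus X$ is $o(1)$. Hence
\[
V_i\ge\big(hP_{\rm ev}-\mu_0P_{\rm out}-\lambda R\delta_0-o(1)\big)\tau-R-(1-\eta^2)\Omega .
\]
By (\ref{supply}) and (\ref{V2}), the decline of $b_i$ on $[s,t]$ is at most $R+(1-\eta^2)\Omega$.

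On any other subinterval, the decline up to the last time at which $b_i\ge\delta_0/\gamma_0$ is at most $\ln(C_1/\delta_0)$, and the bound just proved covers the rest. Therefore
\[
\Omega\le\ln(C_1/\delta_0)+R+(1-\eta^2)\Omega .
\]
This gives $\Omega\le\Omega_0$, and so $b\ge2m$ on $X$.

Now let $y\in T\setminus X$. The right side of (\ref{V1}) is at most $h\tau+R$. On $X$, Eq.~(\ref{V2}) gives $V\le(\mu_1/m+o(1))\tau+\ln(CD)$. Stopping the walk on $X$ alone,
\[
V_y\le\big[(1-u_X(y))h+\mu_1/m+o(1)\big]\tau+\ln(CD).
\]
Since $(1-\theta)h=\mu_1$ and $m$ is large, (\ref{dry}) implies
\[
\int_s^t(w_y-\mu(b_y))\,dt'\le-c\tau+\ln(CD).
\]
The inflow of biomass from the neighbors of $y$ is at most $C\eps D$. Variation of constants gives $b_y(t)\le CD\,[b_y(t_0)+\eps D]\le C/D$. This proves (\ref{trap}). Whatever happens elsewhere, the map inside $T$ equals $X$ for all $t\ge t_0$.

\emph{Many traps.} The lattice contains $n\ge cN/D^d$ disjoint cubes of side $\lceil5D\rceil$. In each cube, translate the trap so that the central site belongs to $X$ if it is not in $S$, and to $T\setminus X$ if it is in $S$. The seed events in different cubes are independent, and each has probability $p_D$. Every event that occurs produces a permanent disagreement with $S$. By Chernoff's bound, more than $p_Dn/2$ of them occur, except with probability at most $e^{-p_Dn/8}$. This proves Theorem~\ref{dyn}.

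\section{Conclusions}

The exponential multiplicity observed by Manor and Shnerb holds in every dimension, and its rate is given by (\ref{sigma}) for fast water diffusion. By Theorem~\ref{main}, all but an exponentially small fraction of the stable maps have density close to the stability limit $\rho_*$. This is far above the density $D^{-d/2}$ that one shrub per water diffusion length would give. In two or more dimensions stability imposes no local crystalline structure, since a cell may hold any fixed number of shrubs in any separated arrangement.

For $\eps>0$ the upper bound counts maps, and it leaves open whether several stable states can share one. The constant $c_D$ in Theorem~\ref{dyn} comes from rare configurations of seeds and is very small. That theorem establishes a permanent positive density of defects, but not convergence to a steady state or the decay of spatial correlations.

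The ranges of $\eps$ in the two theorems are sufficient conditions and are probably not optimal. Heuristically, a shrub of size $b_*$ begins to colonize the neighboring sites when $\eps b_*$ is of order $\mu_1$. We expect the complexity to depart from (\ref{sigma}) on that scale.

\begin{thebibliography}{99}
\bibitem{turing} A. M. Turing, Phil. Trans. R. Soc. B \textbf{237}, 37 (1952).
\bibitem{cross} M. C. Cross and P. C. Hohenberg, Rev. Mod. Phys. \textbf{65}, 851 (1993).
\bibitem{veg} R. Lefever and O. Lejeune, Bull. Math. Biol. \textbf{59}, 263 (1997); J. von Hardenberg, E. Meron, M. Shachak and Y. Zarmi, Phys. Rev. Lett. \textbf{87}, 198101 (2001).
\bibitem{shnerb} N. M. Shnerb, P. Sarah, H. Lavee and S. Solomon, Phys. Rev. Lett. \textbf{90}, 038101 (2003).
\bibitem{ms} A. Manor and N. M. Shnerb, \emph{Dynamical failure of Turing patterns}, Europhys. Lett. \textbf{74}, 837 (2006); arXiv:nlin/0508014.
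\bibitem{ys} Y. Yanagisawa and S.-i. Sasa, \emph{Discreteness-induced spatial chaos versus fluctuation-induced spatial order in stochastic Turing pattern formation}, arXiv:2512.10500.
\bibitem{anti} J. P. Keener, SIAM J. Appl. Math. \textbf{47}, 556 (1987); R. S. MacKay and J.-A. Sepulchre, Physica D \textbf{82}, 243 (1995). For recent work on the scalar bistable lattice see J. Hesoun, P. Stehl\'{\i}k and J. Volek, arXiv:2609.25868.
\bibitem{kwx} T. Kolokolnikov, J. Wei and S. Xie, \emph{Localized patterns in the Gierer Meinhardt model on a cycle graph}, arXiv:2410.05692.
\bibitem{iww} For this instability in the continuum see D. Iron, M. J. Ward and J. Wei, Physica D \textbf{150}, 25 (2001).
\bibitem{duffin} R. J. Duffin, J. Rational Mech. Anal. \textbf{4}, 221 (1955).
\bibitem{kahan} W. Kahan, \emph{Spectra of nearly Hermitian matrices}, Proc. Amer. Math. Soc. \textbf{48}, 11 (1975).
\bibitem{ewald} P. P. Ewald, Ann. Phys. \textbf{369}, 253 (1921). The description of many small sinks by a smooth background is also familiar from homogenization; see D. Cioranescu and F. Murat, in \emph{Topics in the Mathematical Modelling of Composite Materials} (Birkh\"auser, Boston, 1997).
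\bibitem{lawler} G. F. Lawler, \emph{Intersections of Random Walks} (Birkh\"auser, Boston, 1991), Sec.~1.7.
\bibitem{hs} J. Hofbauer and K. Sigmund, \emph{Evolutionary Games and Population Dynamics} (Cambridge University Press, Cambridge, 1998).
\end{thebibliography}
\end{document}
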